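\documentclass[11pt,reqno]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage{bm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\mc}{\mathcal}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\exend}{\hfill $\Diamond$}

\begin{document}

\title[A short proof of the inflation word entropy theorem]{
A short proof of the inflation word entropy theorem \\[2mm]
for semi-compatible random substitutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gohlke showed that the topological entropy of a primitive semi-compatible random substitution equals its inflation word entropy, and enclosed it between explicit converging bounds. We give a short proof of the full theorem. Both bounds follow from one counting inequality for inflation words, and a geometric series identifies the two entropies. No information about letter frequencies in legal words is needed.
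\end{abstract}

\keywords{Random substitutions, topological entropy, generating functions}

\subjclass[2020]{37B10, 37B40}

\maketitle

\section{Introduction}

A random substitution replaces each letter of a word by one of finitely many words, with a separate choice at every position. The resulting subshifts are hierarchical, yet they typically have positive topological entropy \cite{rs}. Early computations of this entropy, such as those in \cite{gl,nilsson}, were based on counting \emph{inflation words}, the words that grow out of a single letter. Gohlke \cite{gohlke} proved that this count gives the topological entropy $s$ of every primitive semi-compatible random substitution, and that
\[
\frac{1}{\lambda^m}\, \bm q_m^\intercal \bm R \, \leqslant \, s \, \leqslant \, \frac{1}{\lambda^m-1}\, \bm q_m^\intercal \bm R \qquad (m \in \mathbb{N}).
\]
Here, $\lambda$ and $\bm R$ are Perron--Frobenius data of the substitution matrix, and $\bm q_m$ lists the logarithms of the numbers of level-$m$ inflation words. The equality of the two entropies was later obtained for constant length by Mitchell \cite{mitchell}, and in a geometric setting that contains both classes by Gohlke and Mitchell \cite{gm}. A measure theoretic counterpart appears in \cite{gmrs}.

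The main effort in \cite{gohlke,mitchell,gm} goes into the upper bound for $s$. It is obtained by comparing the language with its own image under the substitution, and this requires control of the number of images of an arbitrary long legal word. In \cite{gohlke}, the control comes from uniform letter frequencies, adapted from \cite{queffelec}, which feed into estimates for the lengths and numbers of preimages. In \cite{mitchell,gm}, it comes from a second decomposition into inflation words of another level, followed by a maximisation over these words.

The purpose of this note is to remove that step. The constant $1/(\lambda^m-1)$ can be read off from the inflation words alone. After that, only a qualitative statement about the language is needed, and for this we can afford to count \emph{all} concatenations of inflation words of a high level, legal or not. Their generating function is bounded by a geometric series.

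Both ingredients are known, and our contribution is the observation that they suffice. The counting inequality in Lemma~\ref{Lem:count} is stated in a remark in \cite[Sec.~2]{gohlke}. That paper bounds the inflation word entropy by iterating the case $k=1$, whereas we let $k \to \infty$ in the inequality itself. The geometric series in Proposition~\ref{Prop:series} is a standard device from coding theory, in the spirit of \cite{shannon,mcmillan}; see \cite{pavlov} for its use with coded subshifts. Covering a language by free concatenations of high-level words is also the usual way to bound the entropy of an $S$-adic shift \cite[Sec.~4.2]{bd}.

Section~\ref{Sec:setup} contains the definitions and the counting inequality, and Section~\ref{Sec:main} completes the proof. The remaining sections are not needed for the theorem. In Section~\ref{Sec:examples}, we recover the closed formulas of \cite{gohlke} and treat an example. In Section~\ref{Sec:further}, we apply the same method in the setting of \cite{mitchell,gm}.

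\section{Setup and notation}
\label{Sec:setup}

Let $\mc A = \{a_1,\ldots,a_n\}$ be an alphabet and $\mc A^+$ the set of non-empty finite words over it. A word $u$ has length $\abs{u}$ and Abelianisation $\Phi(u)$, the column vector whose $j$th entry counts the letters $a_j$ in $u$. For sets of words, we write $AB = \{uv \mid u \in A,\, v \in B\}$. The power $A^r$ is the $r$-fold product, and $A^0$ consists of the empty word. The standard basis of $\mathbb{R}^n$ is $\bm e_1,\ldots,\bm e_n$.

\begin{definition}
A \emph{random substitution} $\vartheta$ assigns a finite non-empty set $\vartheta(a) \subset \mc A^+$ to each letter $a$. It acts on words by $\vartheta(u_1 \cdots u_r) = \vartheta(u_1) \cdots \vartheta(u_r)$ and on sets by $\vartheta(A) = \bigcup_{u \in A} \vartheta(u)$. It is \emph{semi-compatible} if there is a matrix $M$, its \emph{substitution matrix}, with $\Phi(u) = M \bm e_i$ for all $i$ and all $u \in \vartheta(a_i)$. Such a $\vartheta$ is \emph{primitive} if some power of $M$ has only positive entries.
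\end{definition}

The \emph{inflation words of level} $m \in \mathbb{N}$ are the elements of
\[
W_m \, = \, \vartheta^m(a_1) \cup \cdots \cup \vartheta^m(a_n).
\]
Non-empty subwords of inflation words are called \emph{legal}. They form the \emph{language} $\mc L$, and those of length $N$ form the set $\mc L_N$. Since $\vartheta(AB) = \vartheta(A)\vartheta(B)$, we have
\begin{equation}
\label{Eq:split}
\vartheta^{m+k}(a_i) \, = \bigcup_{u \in \vartheta^k(a_i)} \vartheta^m(u),
\qquad \text{where} \quad
\vartheta^m(u) \, = \, \vartheta^m(u_1) \cdots \vartheta^m(u_{\abs{u}}).
\end{equation}

Until the end of Section~\ref{Sec:examples}, $\vartheta$ is primitive and semi-compatible. By induction, every word in $\vartheta^k(a_i)$ has Abelianisation $M^k \bm e_i$, and hence length $\ell_{k,i} := \lVert M^k \bm e_i \rVert_1$. We use the Perron--Frobenius theorem in the following form \cite[Ch.~1]{seneta}. The spectral radius $\lambda$ of $M$ has strictly positive right and left eigenvectors $\bm R$ and $\bm L$, and if $\lVert \bm R \rVert_1 = \bm L^\intercal \bm R = 1$, then $\lambda^{-k} M^k \to \bm R \bm L^\intercal$. We have $\lambda > 1$, except for the rule $a \mapsto \{a\}$ on one letter, which generates an empty subshift and is excluded. Thus $\lambda^{-k}\ell_{k,i} \to L_i > 0$ and, for fixed $m$,
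\begin{equation}
\label{Eq:PF}
\ell_{k,i} \to \infty, \qquad
\frac{\ell_{m+k,i}}{\ell_{k,i}} \to \lambda^m, \qquad
\frac{M^k \bm e_i}{\ell_{k,i}} \to \bm R
\qquad (k \to \infty).
\end{equation}

\begin{definition}
Put $q_{m,i} = \log(\#\vartheta^m(a_i))$ and $\bm q_m = (q_{m,1},\ldots,q_{m,n})^\intercal$. The \emph{lower} and \emph{upper inflation word entropy} of type $i$ and the \emph{topological entropy} are, respectively,
\[
\underline{s}^I_i \, = \, \liminf_{m \to \infty} \frac{q_{m,i}}{\ell_{m,i}}, \qquad
\overline{s}^I_i \, = \, \limsup_{m \to \infty} \frac{q_{m,i}}{\ell_{m,i}}, \qquad
s \, = \, \lim_{N \to \infty} \frac{\log(\#\mc L_N)}{N}.
\]
\end{definition}

The last limit exists by subadditivity. Inflation words are legal, so
\begin{equation}
\label{Eq:trivial}
0 \, \leqslant \, \underline{s}^I_i \, \leqslant \, \overline{s}^I_i \, \leqslant \, s \, \leqslant \, \log(n).
\end{equation}

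\begin{lemma}
\label{Lem:count}
For all $m,k \in \mathbb{N}$ and $1 \leqslant i \leqslant n$,
\begin{equation}
\label{Eq:count}
\bm q_m^\intercal M^k \bm e_i \, \leqslant \, q_{m+k,i} \, \leqslant \, \bm q_m^\intercal M^k \bm e_i + q_{k,i}.
\end{equation}
\end{lemma}

\begin{proof}
Let $u \in \vartheta^k(a_i)$. Each factor $\vartheta^m(u_j)$ in \eqref{Eq:split} consists of words of a single length, so different choices from the factors give different concatenations. Hence
\[
\log(\#\vartheta^m(u)) \, = \, \bm q_m^\intercal \Phi(u) \, = \, \bm q_m^\intercal M^k \bm e_i .
\]
By \eqref{Eq:split}, the set $\vartheta^{m+k}(a_i)$ is a union of $\#\vartheta^k(a_i)$ sets of this common size, which gives both inequalities.
\end{proof}

\section{Main results}
\label{Sec:main}

We first prove the quantitative part of the theorem, which involves inflation words only.

\begin{prop}
\label{Prop:bounds}
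The limit $s^I := \lim_{m \to \infty} \lambda^{-m} \bm q_m^\intercal \bm R$ exists, and $\underline{s}^I_i = \overline{s}^I_i = s^I$ for all $i$. Moreover, for all $m \in \mathbb{N}$,
\[
(\lambda^m - 1)\, s^I \, \leqslant \, \bm q_m^\intercal \bm R \, \leqslant \, \lambda^m s^I .
\]
\end{prop}

\begin{proof}
Divide \eqref{Eq:count} by $\ell_{k,i}$ and let $k \to \infty$. By \eqref{Eq:PF},
\[
\bm q_m^\intercal \bm R \, \leqslant \, \lambda^m \underline{s}^I_i \, \leqslant \, \lambda^m \overline{s}^I_i \, \leqslant \, \bm q_m^\intercal \bm R + \overline{s}^I_i .
\]
All terms are finite by \eqref{Eq:trivial}, so we may rearrange to get
\[
(1 - \lambda^{-m})\, \overline{s}^I_i \, \leqslant \, \lambda^{-m} \bm q_m^\intercal \bm R \, \leqslant \, \underline{s}^I_i .
\]
Letting $m \to \infty$ shows that $\overline{s}^I_i = \underline{s}^I_i$ and that the middle term converges to this value. Multiplied by $\lambda^m$, the same line then gives the stated bounds.
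\end{proof}

It remains to show that $s \leqslant s^I$. For $t \geqslant 0$, define the \emph{weight} of a set of words $A$ as
\[
Z_t(A) \, = \, \sum_{w \in A} \ee^{-t \abs{w}} .
\]
The weight of a union is at most the sum of the weights, and $Z_t(AB) \leqslant Z_t(A)\, Z_t(B)$.

\begin{prop}
\label{Prop:series}
If $Z_t(W_m) < 1$ for some $m \in \mathbb{N}$, then $Z_t(\mc L) < \infty$ and $s \leqslant t$.
\end{prop}

\begin{proof}
Let $B$ be the finite set of all subwords of inflation words of level at most $m$, including the empty word. By \eqref{Eq:split}, an inflation word of any higher level is a concatenation of blocks from $W_m$. Each of its subwords consists of $r \geqslant 0$ whole blocks, with an element of $B$ at either end. Therefore $\mc L \subset \bigcup_{r \geqslant 0} B\, (W_m)^r B$, and
\[
Z_t(\mc L) \, \leqslant \, Z_t(B)^2 \sum_{r \geqslant 0} Z_t(W_m)^r \, < \, \infty .
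\]
Since $\#\mc L_N \leqslant Z_t(\mc L)\, \ee^{tN}$ for all $N$, we obtain $s \leqslant t$.
\end{proof}

Together, the two propositions give the main theorem of \cite{gohlke}.

\begin{theorem}[Gohlke]
\label{Thm:main}
Let $\vartheta$ be a primitive semi-compatible random substitution. For all $1 \leqslant i \leqslant n$ and $m \in \mathbb{N}$,
\[
\frac{1}{\lambda^m}\, \bm q_m^\intercal \bm R \, \leqslant \, \underline{s}^I_i \, = \, \overline{s}^I_i \, = \, s \, \leqslant \, \frac{1}{\lambda^m - 1}\, \bm q_m^\intercal \bm R .
\]
Thus, the inflation word entropy exists and does not depend on $i$. It satisfies
\[
s \, = \, s^I \, = \, \lim_{m \to \infty} \frac{q_{m,i}}{\ell_{m,i}}
\, = \, \lim_{m \to \infty} \frac{1}{\lambda^m}\, \bm q_m^\intercal \bm R
\, = \, \sup_{m \in \mathbb{N}} \frac{1}{\lambda^m}\, \bm q_m^\intercal \bm R .
\]
\end{theorem}

\begin{proof}
Let $t > s^I$. For each $i$, we have $q_{m,i}/\ell_{m,i} \to s^I$ by Proposition~\ref{Prop:bounds}, and $\ell_{m,i} \to \infty$. Hence
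\[
Z_t(W_m) \, \leqslant \, \sum_{i=1}^n \exp(q_{m,i} - t\, \ell_{m,i}) \, \longrightarrow \, 0 \qquad (m \to \infty),
\]
and Proposition~\ref{Prop:series} gives $s \leqslant t$. So $s \leqslant s^I$, and equality holds by \eqref{Eq:trivial}. The bounds and the limits now follow from Proposition~\ref{Prop:bounds}. The supremum equals the limit because no term exceeds it.
\end{proof}

\section{Examples and applications}
\label{Sec:examples}

The two closed formulas in \cite[Sec.~4]{gohlke} are the equality cases of Lemma~\ref{Lem:count} for $k=1$. One speaks of the \emph{identical set condition} if, for each $i$ and $m$, the sets $\vartheta^m(u)$ with $u \in \vartheta(a_i)$ coincide, and of the \emph{disjoint set condition} if they are pairwise disjoint.

\begin{coro}
Under the identical set condition, $s = \bm q_1^\intercal \bm R/\lambda$. Under the disjoint set condition, $s = \bm q_1^\intercal \bm R/(\lambda-1)$.
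\end{coro}

\begin{proof}
By the proof of Lemma~\ref{Lem:count}, we have $\bm q_{m+1}^\intercal = \bm q_m^\intercal M$ in the first case and $\bm q_{m+1}^\intercal = \bm q_m^\intercal M + \bm q_1^\intercal$ in the second. So $\bm q_m^\intercal \bm R$ equals $\lambda^{m-1} \bm q_1^\intercal \bm R$ or $(1 + \lambda + \cdots + \lambda^{m-1})\, \bm q_1^\intercal \bm R$, respectively. Divide by $\lambda^m$ and apply Theorem~\ref{Thm:main}.
\end{proof}

Proposition~\ref{Prop:series} can also be used at a fixed level, where it may improve on the upper bound in Theorem~\ref{Thm:main}.

\begin{example}[Random Thue--Morse]
Let $\vartheta \colon a \mapsto \{ab,ba\},\, b \mapsto \{ba\}$. Here $\vartheta^m(b) \subset \vartheta^m(a) = W_m$. As observed in \cite[Sec.~4]{gohlke}, inclusion--exclusion shows that $\alpha_m = \#\vartheta^m(a)$ and $\beta_m = \#\vartheta^m(b)$ satisfy $\alpha_{m+1} = 2\alpha_m\beta_m - \beta_m^2$ and $\beta_{m+1} = \alpha_m\beta_m$. This gives $\alpha_5 = 3456$ and $\beta_5 = 2880$, so Theorem~\ref{Thm:main} with $m=5$ yields $0.2517 < s < 0.2599$. From $Z_t(W_5) = 3456\, \ee^{-32t}$, we obtain the sharper estimate $s \leqslant \frac{1}{32}\log(3456) < 0.2547$. \exend
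\end{example}

\section{Further results on geometric entropy}
\label{Sec:further}

The proof of Proposition~\ref{Prop:series} uses neither semi-compatibility nor primitivity, and it works for any length that is additive under concatenation. Let $\vartheta$ now be an arbitrary random substitution, fix a vector $\bm\psi$ of positive tile lengths $\psi_1,\ldots,\psi_n$, and write $\psi(w) = \bm\psi^\intercal \Phi(w)$. The \emph{geometric entropy} is the finite number
\[
s^G \, = \, \limsup_{x \to \infty} \frac{1}{x} \log \bigl( \#\{ w \in \mc L \mid \psi(w) \leqslant x \} \bigr).
\]
In this section, $Z_t$ is defined with $\psi(w)$ in place of $\abs{w}$. The set in the last display has at most $Z_t(\mc L)\,\ee^{tx}$ elements, so $Z_t(W_m) < 1$ implies $s^G \leqslant t$, exactly as before.

This leads to a short proof of the following result, which is the word-counting form of \cite[Thm.~A]{gm}. For unit tile lengths, it is \cite[Thm.~4.1]{mitchell}. A word that contains every letter is used in a similar way in \cite{gm}.

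\begin{prop}
Suppose there is a $\lambda > 1$ with $\psi(u) = \lambda \psi_i$ for all $i$ and all $u \in \vartheta(a_i)$. Suppose also that, for some $p \in \mathbb{N}$, each set $\vartheta^p(a_i)$ contains a word in which every letter occurs. Then, for every $i$, the ratio $h_{m,i} := \log(\#\vartheta^m(a_i))/(\lambda^m \psi_i)$ converges to $s^G$ as $m \to \infty$.
\end{prop}

\begin{proof}
Let $h_m^-$ and $h_m^+$ be the minimum and maximum of $h_{m,i}$ over $i$. The words in $\vartheta^m(a_i)$ are legal and have geometric length $\lambda^m\psi_i$, so $\limsup_m h_m^+ \leqslant s^G$. On the other hand, if $t > h_m^+ + \log(n)/(\lambda^m \min_i \psi_i)$, then
\[
Z_t(W_m) \, \leqslant \, \sum_{i=1}^n \exp\bigl(\lambda^m \psi_i\, (h_{m,i} - t)\bigr) \, < \, 1,
\]
and so $s^G \leqslant t$. Together, these estimates give $h_m^+ \to s^G$.

Now let $u \in \vartheta^k(a_i)$. Each factor in \eqref{Eq:split} consists of words of a single geometric length, so $\#\vartheta^m(u)$ is again the product of the sizes of the factors. Since $\vartheta^m(u) \subset \vartheta^{m+k}(a_i)$, we get
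\[
h_{m+k,i} \, \geqslant \, \sum_{j=1}^n \frac{\Phi(u)_j\, \psi_j}{\psi(u)}\, h_{m,j},
\]
where the right-hand side is a convex combination. With $k=1$, we see that $h_m^-$ is non-decreasing, with a limit $h \leqslant s^G$. With $k=p$, we can choose $u$ for each $i$ so that all coefficients are at least some fixed $\delta > 0$. Then $h_{m+p}^- \geqslant h_m^- + \delta\,(h_m^+ - h_m^-)$, and letting $m \to \infty$ gives $h \geqslant s^G$.
\end{proof}

\end{document}
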